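\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}

\begin{document}

\title[Ideals in two variables]{The problem of ideals of $H^\infty$ in two variables: a corona theorem with no theorem on ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the unit disc, the corona theorem is a special case of a theorem on ideals: for suitable $\f$, the inequality $|\tau|\le\f(|f|)$ puts $\tau$ in the ideal generated by the entries of $f$. We show that in $\C^2$ the two statements come apart completely. Arbitrarily close to the ball, to the bidisc, or to any bounded balanced pseudoconvex domain with continuous Minkowski functional, there is a domain of the same kind with two properties. The corona theorem holds on it, with bounds independent of the number of functions. Yet no positive function $\f$, however small, gives a sufficient condition for membership in an ideal with two generators.

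The proof uses a corona theorem in the disc for solutions with prescribed initial Taylor coefficients, and Lagrange interpolation on a Cantor set modeled on the $2$-adic integers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{description}
\item[$\D$, $\T$] the open unit disc and the unit circle;
\item[$E$] the space $\ell^2$; we regard $\C^n$ as a subspace of it;
\item[$x\cdot y$] the bilinear product $\sum x_ky_k$;
\item[$\La\cdot,\cdot\Ra$, $|\cdot|$] the inner product and the norm in a Hilbert space;
\item[$H^\infty_E(\Omega)$] bounded holomorphic $E$-valued functions on $\Omega$, with the supremum norm $\|\cdot\|$;
\item[$w^jH^\infty$] bounded holomorphic functions on $\D$, possibly vector-valued, with a zero of order at least $j$ at the origin;
\item[$\Z_2$] the $2$-adic integers, with Haar probability measure $d\xi$ and valuation $v$;
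\item[{$[\xi]_k$}] the residue of $\xi$ modulo $2^k$, taken in $\{0,\dots,2^k-1\}$;
\item[$C$, $\gamma$] positive constants, which may change from line to line.
\end{description}

A \emph{regular balanced domain} is a set $\Omega=\{z\in\C^2:M(z)<1\}$, where $M$ is continuous, $M(z)>0$ for $z\ne0$, $M(\lambda z)=|\lambda|M(z)$, and $\log M$ is plurisubharmonic. Such a domain is bounded and pseudoconvex. Its closure is homeomorphic to a closed ball, and is polynomially convex \cite[Theorem 4.3.4]{H}.

Every $F\in H^\infty_E(\Omega)$ is a sum $\sum P_d$ of homogeneous polynomials, and $\|P_d\|\le\|F\|$. We say that $F$ \emph{vanishes to order} $D$ if $P_d=0$ for $d<D$.

\setcounter{section}{-1}
\section{Introduction and main result}

The problem of ideals on a domain $\Omega$ asks for non-decreasing functions $\f$ such that the condition
\begin{equation}\label{size}
|\tau(z)|\le\f(|f(z)|),\qquad z\in\Omega,
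\end{equation}
where $\tau\in H^\infty(\Omega)$, $f\in H^\infty_E(\Omega)$, $\|f\|\le1$, guarantees a bounded holomorphic solution of $f\cdot g=\tau$. If one function $\f$, positive on $(0,1]$, has this property, then the corona theorem holds on $\Omega$: take for $\tau$ a small constant.

In the disc, the corona theorem is due to Carleson \cite{C}. Rosenblum \cite{R}, Tolokonnikov \cite{To} and Uchiyama extended it to $E$-valued functions: if $\delta\le|f|\le1$ on $\D$, then $f\cdot g=1$ has a solution with $\|g\|\le K_0(\delta)$. Wolff showed that $\f(s)=s^3$ solves the problem of ideals, see \cite{G}. Treil proved that $s^2$ does not \cite{T1}, and that $s^2\psi(\log s^{-2})$ does for every bounded, non-increasing, integrable $\psi\ge0$ \cite{T2}. Both of his papers are guided by the principle that the bounds in the corona theorem govern the problem of ideals.

In several variables the corona theorem can fail on pseudoconvex domains, as was shown by Sibony \cite{S} and, for smooth domains in $\C^2$, by Forn{\ae}ss and Sibony \cite{FS}. In a recent preprint, Pan, Wang and Yu \cite{PWY} show that it fails on the polydisc and on every bounded domain with $C^2$ boundary in $\C^n$, $n\ge2$.\footnote{The preprint \cite{P} asserts the opposite for the ball and the polydisc. Neither preprint is used in our proofs.} On such domains the problem of ideals has no solution either.

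Our main result shows that an arbitrarily small continuous deformation of the ball restores the corona theorem in its strong form, while the problem of ideals still has no solution. So in two variables, bounds in the corona theorem give no size condition for ideals at all.

\begin{thm}\label{main}
Let $G\subset\C^2$ be a regular balanced domain, and let $0<\e<1$. There is a regular balanced domain $\Omega$, $(1-\e)G\subset\Omega\subset G$, with the following properties.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $C(\delta)<\infty$ such that for each $f\in H^\infty_E(\Omega)$ with $\delta\le|f|\le1$ the equation $f\cdot g=1$ has a solution $g\in H^\infty_E(\Omega)$, $\|g\|\le C(\delta)$.
\item[(ii)] For every non-decreasing $\f:(0,1]\to(0,\infty)$ there are $f\in H^\infty_{\C^2}(\Omega)$, $0<|f|\le1$, and $\tau\in H^\infty(\Omega)$ which satisfy \eqref{size}, but for which $f\cdot g=\tau$ has no bounded holomorphic solution.
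\end{enumerate}
\end{thm}

By (i), $\Omega$ is dense in the maximal ideal space of $H^\infty(\Omega)$. By (ii), Wolff's theorem fails on $\Omega$ for every exponent, even for two functions without common zeros.

\section{Reduction to the main estimates}

Most of the paper is devoted to one explicit domain.

\begin{prop}\label{est}
There is a regular balanced domain $\Omega_0$ for which the following holds.
\begin{enumerate}
\item[(a)] Given $\delta,\eta>0$, there are $D,K<\infty$ with this property. If $f\in H^\infty_E(\Omega_0)$, $\delta\le|f|\le1$, and if $\tau\in H^\infty(\Omega_0)$, $\|\tau\|\le1$, vanishes to order $D$, then there is $g\in H^\infty_E(\Omega_0)$ with
$$\|g\|\le K,\qquad\|\tau^4-f\cdot g\|\le\eta.$$
\item[(b)] $\Omega_0$ has property {\rm(ii)}.
\end{enumerate}
\end{prop}

Let us derive Theorem \ref{main} from it.

\subsection{Property (i) for $\Omega_0$}
Let $\mathcal D$ be the set of all $f\in H^\infty_E(\Omega_0)$ with $\delta\le|f|\le1$. Let $\mathcal A$ be the Banach algebra of bounded families $\mathbf h=(h_f)_{f\in\mathcal D}$ in $H^\infty(\Omega_0)$. The families $(f\cdot g_f)$ with $\sup_f\|g_f\|<\infty$ form an ideal $I$, and we have to show that $1\in I$. Suppose not, and let $\chi$ be a character vanishing on $I$.

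By (a), $|\chi(\mathbf h)|\le\eta^{1/4}\|\mathbf h\|$ if all $h_f$ vanish to order $D$. For general $\mathbf h$ and $r<1$, put $\mathbf h_r=(h_f(r\,\cdot))$. The part of $\mathbf h-\mathbf h_r$ of degree less than $D$ has norm at most $D^2(1-r)\|\mathbf h\|$. Choosing first $\eta$ and then $r$, we get
\begin{equation}\label{chi}
|\chi(\mathbf h)-\chi(\mathbf h_r)|\le\tfrac12\delta^2\|\mathbf h\|\qquad\text{for all }\mathbf h\in\mathcal A.
\end{equation}
On families of constants, $\chi$ is the limit along an ultrafilter $\mathcal U$. The point $q=(\chi(z_1),\chi(z_2))$ lies in $\overline\Omega_0$ by polynomial convexity. The homogeneous expansion of $\mathbf h_r$ converges in norm, so $\chi(\mathbf h_r)=\lim_{\mathcal U}h_f(rq)$.

Take $h_f=f\cdot\overline{f(rq)}$. Then $\mathbf h\in I$, $\|\mathbf h\|\le1$ and $\chi(\mathbf h_r)\ge\delta^2$. This contradicts \eqref{chi}.

\subsection{Moving the domain close to $G$}
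Let $M_G$ and $M_0$ be the Minkowski functionals of $G$ and $\Omega_0$. We use the lemniscate theorem of Bloom, Levenberg and Lyubarskii \cite{BLL}. It gives pairs $F_m=(P_m,Q_m)$ of homogeneous polynomials of degree $m\to\infty$, without common factors, such that $m^{-1}\log|F_m|\to\log M_G$ uniformly on the unit sphere.

For large $m$, the domain $\Omega=F_m^{-1}(\Omega_0)$ has Minkowski functional $(M_0\circ F_m)^{1/m}$, which is as close to $M_G$ as we wish. A dilate of $\Omega$ therefore lies between $(1-\e)G$ and $G$. The map $F=F_m:\Omega\to\Omega_0$ is a branched covering, with $n=m^2$ sheets.

Property (ii) passes to $\Omega$. Indeed, the average over the fibers of a solution for $f\circ F$, $\tau\circ F$ would be a solution for $f$, $\tau$.

For (i) we use a familiar symmetrization, compare \cite{HN}. Let $\delta\le|f|\le1$ on $\Omega$. If $z^1,\dots,z^n$ is the fiber over $z$, let $\tilde f(z)$ be the symmetrization of $f(z^1)\otimes\dots\otimes f(z^n)$. A product of non-zero linear forms is non-zero, and these vectors span a space of dimension at most $n$. So $\gamma_n\delta^n\le|\tilde f|\le1$ by compactness. Solve $\tilde f\cdot\tilde g=1$ on $\Omega_0$ with symmetric $\tilde g$, and let $g(z^1)$ be the contraction of $\tilde g(z)$ with $f(z^2),\dots,f(z^n)$. Then $f\cdot g=1$ and $\|g\|\le\|\tilde g\|$. All these functions are bounded, so they extend holomorphically across the branch locus.

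It remains to prove Proposition \ref{est}.

\section{Bellman functions and a causal corona theorem}

Let $J$ be a set of positive integers. Suppose that each $j\in J$ is given an integer \emph{parent} $\pi(j)\in[0,j/2]$ and a number $\rho_j$ with $0<\rho_j\le1-j^{-1/2}$. The \emph{chain} of $j\ge0$ is the sequence $j,\pi(j),\pi(\pi(j)),\dots$, which ends at its first term outside $J$. A family $(F_j)_{j\ge0}$ of bounded holomorphic functions on $\D$ is \emph{causal} if
$$F_j-F_{\pi(j)}(\rho_j\,\cdot)\in w^jH^\infty\qquad\text{for all }j\in J.$$
Products of causal families are causal, and so are bounded reciprocals.

An almost causal family is easy to correct. Suppose that $F_j-F_{\pi(j)}(\rho_j\,\cdot)-e_j\in w^jH^\infty$ for $j\in J$, and let $e_j$ be any bounded holomorphic function for $j\notin J$. Put
\begin{equation}\label{corr}
\tilde e_j=e_j\quad(j\notin J),\qquad\tilde e_j=e_j+\tilde e_{\pi(j)}(\rho_j\,\cdot)\quad(j\in J).
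\end{equation}
Then $(F_j-\tilde e_j)$ is causal, and $\|\tilde e_j\|$ is at most the sum of $\|e_i\|$ over the chain of $j$.

\begin{thm}\label{causal}
For every $\delta>0$ there are $K$ and $j_0$ such that the following holds whenever $\min J\ge j_0$. For each causal $E$-valued family with $\delta\le|f_j|\le1$ there is a causal family with $f_j\cdot g_j=1$ and $\|g_j\|\le K$.
\end{thm}

We multiply the data by a constant and rename $\delta$, so that $\delta\le|f_j|\le\e_0$. Here $\e_0<1/2$ is an absolute constant, fixed in Lemma \ref{second}. By the corona theorem in the disc, there are holomorphic $q_j$ with $f_j\cdot q_j=1$ and $\|q_j\|\le K_0$. Constants in this section may depend on $\delta$.

We first describe the step from a parent to a child by pointwise formulas. The vector $x$ stands for the data of the parent, $x'=x+\psi$ for the data of the child, and $q$ for $q_j$. Primes always denote new values. We call $(x,b,\psi,q)\in E^4$ \emph{admissible} if
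$$\delta\le|x|,|x'|\le\e_0,\qquad x\cdot b=x'\cdot q=1,\qquad|q|\le K_0.$$

\subsection{The first Bellman function}
Large constants $A$ and $R$ will be chosen in this order. Let $\vartheta(b)\in[0,1]$ be smooth, equal to $0$ for $|b|\le R/2$ and to $1$ for $|b|\ge R$. Put
$$p=\frac{\bar x}{|x|^2},\qquad\alpha=\vartheta(b)\frac{A\bar x+b}{|x|^2|b|^2-1},\qquad\theta=e^{(A\bar x+\alpha)\cdot\psi},$$
$$B=p-(\psi\cdot p)q,\qquad\zeta=\theta^{-1}-1-\psi\cdot b,\qquad b'=\theta(b+\zeta B).$$
Define $V(x,b)=e^{-A|x|^2}|b|^2$.

\begin{lm}\label{first}
One can choose $A$, $R$ and $M_1\ge K_0^2$ so that for admissible arguments $x'\cdot b'=1$ and $V(x',b')\le\max(V(x,b),M_1)$.
\end{lm}

\begin{proof}
We have $x'\cdot B=1$, so $x'\cdot b'=\theta(1+\psi\cdot b+\zeta)=1$.

Let $R$ be large in terms of $A$, and let $|b|\ge R$. Then $|\alpha|\le1$, $|\zeta|\le2|b||\psi|$, and
$$\zeta=-(A\bar x+\alpha+b)\cdot\psi+O_A(|\psi|^2)=-|x|^2|b|^2\,\alpha\cdot\psi+O_A(|\psi|^2).$$
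Also $\bar b\cdot p=|x|^{-2}$ and $|B-p|\le K_0|\psi|/\delta$. Therefore
$$|b+\zeta B|^2\le|b|^2\bigl(1-2\re\alpha\cdot\psi+C_1|\psi|^2\bigr)\le|b|^2e^{-2\re\alpha\cdot\psi+C_1|\psi|^2}.$$
Here $C_1$ depends only on $\delta$ and $K_0$, because the $O_A$ term contributes at most $|b|^2|\psi|^2$ when $R$ is large. Since
$$|\theta|^2e^{-A|x'|^2}=e^{-A|x|^2-A|\psi|^2+2\re\alpha\cdot\psi},$$
the choice $A=C_1$ gives $V(x',b')\le V(x,b)$. For $|b|\le R$ the vector $b'$ is bounded, and this determines $M_1$.
\end{proof}

Let $\mathcal H$ be the Hilbert space of antisymmetric Hilbert--Schmidt matrices. For elements of $\mathcal H\otimes E$ we write $(U\otimes y)\cdot\psi=(y\cdot\psi)U$. Set
$$\Gamma=\Gamma(x,b)=(bp^T-pb^T)\otimes(A\bar x+\alpha+b).$$
If $x\cdot b=1$, then $(bp^T-pb^T)x=b-p$, and expanding $b'$ gives
\begin{equation}\label{bprime}
b'=b-(\psi\cdot b)b+(\Gamma\cdot\psi)x+O(|\psi|^2).
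\end{equation}
The coefficient $\Gamma$ is not holomorphic. Multiplying $\psi\in w^jH^\infty$ by it creates frequencies below $j$, which causality forbids. We now cancel this term.

\subsection{The second Bellman function}
A \emph{state} is a tuple $s=(x,b,U,\beta)$ with $U\in\mathcal H$ and $\beta\in\mathcal H\otimes E$. Put
$$\mu=\beta-\Gamma-U\otimes\bar x,\qquad S=|U|^2+\tfrac34|\mu|^2,\qquad Q(s)=e^{-|x|^2}S.$$
Let $\omega=e^{\bar x\cdot\psi}$ and $d=\omega^{-1}(\Gamma(x',b')-\Gamma(x,b))$. For admissible arguments with $V\le M_1+1$ we have $d=d_0(\psi)+O(|\psi|^2)$. Here $d_0$ is real-linear in $\psi$, smooth in $(x,b)$, and independent of $q$. Define $\lambda=\lambda(s)\in E$ by
$$\re\lambda\cdot\psi=\re\bigl(\tfrac13\La\mu\cdot\psi,U\Ra-\La d_0(\psi),\mu\Ra\bigr),\qquad\psi\in E.$$
Then $|\lambda|\le(|U|/3+C)|\mu|$. For $0<\e\le1$ set
$$\nu=-\frac{(\lambda\cdot\psi)\,\mu}{|\mu|^2+\e^2},\qquad W=\mu\cdot\psi+\tfrac34\,\nu\cdot\psi,$$
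$$U'=\omega(U+W),\qquad\beta'=\Gamma(x,b)+\omega\bigl(\mu+\nu+(U+W)\otimes\bar x\bigr).$$
This defines the step $T_\e(s,\psi,q)=s'=(x',b',U',\beta')$.

\begin{lm}\label{second}
If $\e_0$ is small enough, there are $M_2$ and $C$, independent of $\e$, such that for admissible arguments with $V(x,b)\le M_1+1$
$$Q(s')\le\max(Q(s),M_2)+C(1+Q(s))\,\e.$$
\end{lm}

\begin{proof}
The new value of $\mu$ is $\omega(\mu+\nu-(U+W)\otimes\bar\psi-d)$. Hence $Q(s')=e^{-|x|^2-|\psi|^2}S_1$, where
\begin{align*}
S_1&=|U+W|^2+\tfrac34|\mu+\nu-(U+W)\otimes\bar\psi-d|^2\\
&=S+2\re\La\mu\cdot\psi,U\Ra+\tfrac32\re\La\nu\cdot\psi,U\Ra+|W|^2\\
&\quad+\tfrac32\re\bigl(\La\nu,\mu\Ra-\La\mu\cdot\psi,U+W\Ra-\La d,\mu\Ra\bigr)+\tfrac34|\nu-(U+W)\otimes\bar\psi-d|^2.
\end{align*}
Call a term negligible if its modulus is at most $C_0S|\psi|^3+C(1+\sqrt S)|\psi|^2$ with an \emph{absolute} constant $C_0$. We have $|\nu|\le(|U|/3+C)|\psi|$ and $|d|\le C|\psi|$. So, up to negligible terms, both $|W|^2$ and $\La\mu\cdot\psi,W\Ra$ equal $|\mu\cdot\psi|^2$, the product $\La d,\mu\Ra$ equals $\La d_0,\mu\Ra$, and the last square equals
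$$|\nu|^2+|U|^2|\psi|^2-2\re\La\nu\cdot\psi,U\Ra.$$
The terms with $\La\nu\cdot\psi,U\Ra$ cancel. Up to negligible terms we are left with
$$S_1=S+\tfrac32\,\frac{\e^2\re\lambda\cdot\psi}{|\mu|^2+\e^2}-\tfrac12|\mu\cdot\psi|^2+\tfrac34\bigl(|\nu|^2+|U|^2|\psi|^2\bigr).$$
Since $\frac34(\frac19+1)=\frac56$ and $\e^2|\mu|\le\e(|\mu|^2+\e^2)$, this gives
$$S_1\le S+(\tfrac56+C_0|\psi|)S|\psi|^2+C(1+\sqrt S)(|\psi|^2+\e).$$
Fix $\e_0$ with $2C_0\e_0\le1/12$. If $S$ exceeds a suitable constant, then $S_1\le Se^{|\psi|^2}+C(1+\sqrt S)\e$, as required. Otherwise $S_1$ is bounded.
\end{proof}

The solution attached to a state is $g(s)=b+Ux$. As $U$ is antisymmetric, $x\cdot g(s)=x\cdot b$. We have $U'=U+(\beta-\Gamma)\cdot\psi+O(|\psi|^2)$. Together with \eqref{bprime} this gives, for $x\cdot b=1$,
\begin{equation}\label{gprime}
g(s')=g(s)-(\psi\cdot b)b+U\psi+(\beta\cdot\psi)x+O(|\psi|^2).
\end{equation}
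The linear term is now holomorphic in $s$.

Three more properties are visible from the formulas. The map $T_\e$ is entire in $(\psi,q)$. It satisfies $T_\e(s,0,q)=s$. On bounded sets with $|x|\ge\delta$ it is bounded by $C$, and its first derivatives in $s$ are bounded by $C/\e$. For the last bound, recall that $\lambda$ is real-linear in $\mu$ with smooth coefficients.

\subsection{From formulas to holomorphic functions}

For $n=1,2$, let $\mathcal B_n$ be the Banach space of bounded holomorphic maps of $\{|\psi|<1,\ |q|<K_0+1\}$ into a fixed Hilbert space which vanish to order $n$ on $\{\psi=0\}$.

\begin{lm}\label{approx}
Let $w\mapsto F_w$ be a map $\overline\D\to\mathcal B_n$ with Lipschitz constant $L$. Let $j\ge4$, let $\psi\in w^jH^\infty$ with $\|\psi\|<1$, and let $q$ be holomorphic with $\|q\|\le K_0$. Then $w\mapsto F_w(\psi(w),q(w))$ is within $CL/j$, uniformly on $\D$, of a bounded holomorphic function. For $n=2$ this function can be taken in $w^jH^\infty$.
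\end{lm}

\begin{proof}
Convolve $F|_\T$ with a Jackson kernel of degree at most $m=\lfloor j/2\rfloor$. We get a Laurent polynomial $P$ with $\|P-F\|\le CL/j$ and $\|dP/dw\|\le L$ on $\T$. By the maximum principle, $\|dP/dw\|\le L|w|^{-m-1}$ in $\D$. Integration along radii gives
$$\|P(w)-F_w\|\le CL/j+2L(1-|w|)|w|^{-m-1}.$$
By the Schwarz lemma, evaluation at $(\psi(w),q(w))$ has norm at most $|w|^{nj}$ on $\mathcal B_n$. Since $(1-r)r^{j-m-1}\le C/j$ for $0\le r\le1$, the function $P(w)(\psi(w),q(w))$ gives the approximation. It has a zero of order at least $nj-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{causal}]
Let $\eta_j$ be the sum of $i^{-1/4}$ over those $i$ in the chain of $j$ that belong to $J$. Then $\eta_j\le Cj_0^{-1/4}$. We construct by induction holomorphic states $s_j=(f_j,b_j,U_j,\beta_j)$ such that on $\D$
\begin{equation}\label{ind}
f_j\cdot b_j=1,\qquad V\le M_1+C_*\eta_j,\qquad Q\le M_2+C_*\eta_j.
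\end{equation}
We shall take $j_0$ so large that $C_*\eta_j\le1$. Then all states lie in a fixed bounded set, and the constants $C$ below do not depend on $C_*$.

For $j\notin J$ take $s_j=(f_j,q_j,0,0)$, enlarging $M_2$ if necessary.

For $j\in J$ put $s(w)=s_{\pi(j)}(\rho_jw)$, $\psi=f_j-f_{\pi(j)}(\rho_j\,\cdot)$ and $\e=j^{-1/4}$. By the Cauchy estimate, $s$ has Lipschitz constant at most $Cj^{1/2}$ on $\overline\D$. Apply Lemma \ref{approx} to $F_w=T_\e(s(w),\cdot,\cdot)-s(w)$, with $L=Cj^{3/4}$. We obtain holomorphic $b_j,U_j,\beta_j$ within $Cj^{-1/4}$ of the corresponding components of $T_\e(s,\psi,q_j)$. Divide $b_j$ by $f_j\cdot b_j=1+O(j^{-1/4})$. Lemmas \ref{first} and \ref{second} now give \eqref{ind}, if $C_*$ is large enough.

Next apply Lemma \ref{approx}, with $n=2$, to the remainder in \eqref{gprime}. The linear term there belongs to $w^jH^\infty$. Hence $g(s_j)-g(s)$ is within $Cj^{-1/4}$ of $w^jH^\infty$. By \eqref{corr}, there is a causal family $(\tilde g_j)$ within $Cj_0^{-1/4}$ of $(g(s_j))$. For large $j_0$ we have $|f_j\cdot\tilde g_j-1|\le1/2$, and we take $g_j=\tilde g_j/(f_j\cdot\tilde g_j)$.
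\end{proof}

\section{The domain and Lagrange interpolation}

\subsection{A forest of integers}
Let $n(a)=2a+n_0$, where $n_0$ is a large absolute constant. For integers $0\le a<j$, call $a$ an \emph{ancestor} of $j$, and write $a\prec j$, if $v(j-a)\ge n(a)$. This relation is transitive, and it orders the ancestors of $j$ linearly. Moreover,
\begin{equation}\label{val}
v(j-i)=v(a-i)\qquad\text{if }0\le i<a\prec j,
\end{equation}
because $0<a-i<2^{n(a)}$.

Let $\pi(j)$ be the largest ancestor of $j$, and put $\kappa(j)=v(j-\pi(j))$. Then $j\ge2^{\kappa(j)}$ and $\kappa(j)\ge n(\pi(j))>2\pi(j)$. If $j$ has no ancestors, put $\kappa(j)=0$. The function $\kappa$ strictly increases from parent to child.

\subsection{Weights}
Define
$$\sigma(m)=\sum_{k\ge1}2^{1-3k/4}[m]_k,\qquad\Lambda(j)=\sum_{a\prec j}v(j-a).$$
Then $m^{1/4}\le\sigma(m)\le Cm^{1/4}$, $\Lambda(j)\ge\kappa(j)$, and $\Lambda(j)\ge2\sum_{a\prec j}a$.

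For $k\ge n(a)$ consider the progression $I_{a,k}=\{l\ge0:v(l-a)=k\}$. Its first term is $a+2^k$ and its difference is $2^{k+1}$. Put
$$Z(j)=\sum_{a\ge0}\sum_{k\ge n(a)}k\Bigl(2^{-k}j-\#\{l\in I_{a,k}:l<j\}-\#\{l\in I_{a,k}:l\le j\}\Bigr).$$
The expression in parentheses has modulus at most $2\min(1,2^{-k}j)$. Its increment from $i$ to $j>i$ is at most
$$\min(2,2^{-k}(j-i))-\mathbf 1_{I_{a,k}}(i)-\mathbf 1_{I_{a,k}}(j).$$
Each $k$ occurs for at most $k$ values of $a$. So, with constants independent of $n_0$,
\begin{equation}\label{Z}
|Z(j)|\le C\log^3(j+2),\qquad Z(j)-Z(i)\le C\log^3(j-i+2)-\Lambda(i)-\Lambda(j).
\end{equation}

Set
\begin{equation}\label{h}
h_a=\frac{\sqrt a+Z(a)-\sigma(a)}a=a^{-1/2}+O(a^{-3/4}),\qquad a\ge a_0,
\end{equation}
where the absolute constant $a_0\ge4$ is so large that $\frac12\le h_a\sqrt a\le2$. Put $h_0=2$, and $h_a=1$ for $0<a<a_0$.

For large $n_0$ we have $h_a\ge2^{-n(a)/4}$ for all $a$. So we can define $t_k(a)\ge0$ by the conditions
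$$t_k(a)=0\ \ (k<n(a)),\qquad\sum_kt_k(a)=h_a,\qquad\sum_{k>m}t_k(a)=2^{-m/4}\ \ (m\ge n(a)).$$
Finally, for $\xi\in\Z_2$ and $k\ge1$ let
$$r_k(\xi)=2^{1-3k/4}+t_k([\xi]_k),\qquad H(\xi)=\sum_{k\ge1}r_k(\xi).$$

The series converges uniformly, so $H$ is continuous. Indeed, the numbers $a=[\xi]_k$ with $k\ge n(a)$ are linearly ordered by $\prec$. Consider the tail $k>m$. At most one such $a$ with $n(a)\le m$ occurs in it, and it contributes at most $2^{-m/4}$. The others exceed $(m-n_0)/2$, grow at least geometrically, and contribute at most $h_a$ each.

For an integer $j\ge0$, the only $a$ that contribute to $H(j)$ are $j$ and its ancestors. In particular,
\begin{equation}\label{H}
H(j)-H(\pi(j))=h_j-2^{-\kappa(j)/4}.
\end{equation}
This is negative for large $n_0$, since $h_j\le2\cdot2^{-\kappa(j)/2}$.

\subsection{The domain}
For $\xi=\sum_{k\ge0}\xi_k2^k$, $\xi_k\in\{0,1\}$, put
$$\ell_k(\xi)=\exp\Bigl(-\sum_{m=1}^k2^mr_m(\xi)\Bigr),\qquad X(\xi)=\sum_{k\ge0}\xi_k\ell_k(\xi).$$
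Note that $\ell_k$ depends only on $[\xi]_k$, and that $\ell_k/\ell_{k-1}\le\exp(-2\cdot2^{k/4})$. So $X$ is a homeomorphism of $\Z_2$ onto a Cantor set in $[0,2]$. Our domain is
$$\Omega_0=\Bigl\{z\in\C^2:\int_{\Z_2}\log|z_2-X(\xi)z_1|\,d\xi<0\Bigr\}.$$

Write
$$\log|X(\xi)-X(\xi')|=\log\ell_{v(\xi-\xi')}(\xi)+\Delta(\xi,\xi'),\qquad\Delta(\xi,\xi)=0.$$
The bound for $\ell_k/\ell_{k-1}$ gives $|\Delta|\le1/5$. It also shows that $\Delta$ changes by at most $C\exp(-2^{k/4})$ when one argument moves within a residue class modulo $2^k$. Split $\{0,\dots,d\}$ into blocks of consecutive integers whose lengths are distinct powers of $2$. Each block is a complete system of residues, so
\begin{equation}\label{disc}
\sum_{l=0}^d\Delta(\xi,l)=d\,\bar\Delta(\xi)+O(1),\qquad\text{where }\bar\Delta(\xi)=\int\Delta(\xi,\xi')\,d\xi'.
\end{equation}

The potential $u(x)=\int\log|x-X(\xi)|\,d\xi$ satisfies $u(X(\xi))=\bar\Delta(\xi)-H(\xi)$. Thus its restriction to the Cantor set is finite and continuous. By the continuity principle \cite[Theorem 3.1.3]{Ra}, $u$ is continuous on $\C$. Hence $\Omega_0$ is a regular balanced domain.

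For $j\ge0$ put
$$X_j=X(j),\qquad R_j=e^{-u(X_j)},\qquad p_j=R_j(1,X_j)\in\partial\Omega_0,\qquad\rho_j=R_j/R_{\pi(j)}.$$
Since $|\bar\Delta(j)-\bar\Delta(\pi(j))|\le C\exp(-2^{\kappa(j)/4})$, formula \eqref{H} gives, for large $n_0$,
\begin{equation}\label{rho}
\rho_j\le\exp\bigl(-\tfrac12\,2^{-\kappa(j)/4}\bigr)\le1-j^{-1/2}.
\end{equation}
We now fix $n_0$. For a function or a formal power series $F$ we write $F_j(w)=F(wp_j)$.

\begin{lm}\label{norm}
A formal power series $F$ belongs to $H^\infty_E(\Omega_0)$ if and only if the $F_j$ are uniformly bounded holomorphic functions on $\D$. In that case $\|F\|=\sup_j\|F_j\|$.
\end{lm}

\begin{proof}
By passing to Fej\'er means of the homogeneous expansion, it suffices to prove the equality for polynomials. The maximum of $|F|$ over the intersection of $\overline\Omega_0$ with the line $z_2=xz_1$ is a continuous function of $x$ on the Riemann sphere. It is subharmonic off the Cantor set, because there $e^{-u}$ is locally the modulus of a holomorphic function. The same holds at $\infty$, in the other chart. So the maximum is attained on the Cantor set, in which the points $X_j$ are dense.
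\end{proof}

\subsection{The Lagrange coefficients}
If $P$ is a homogeneous polynomial of degree $d$ and $j>d$, then
$$P(p_j)=\sum_{i\le d}c(d,i,j)P(p_i),\qquad c(d,i,j)=\Bigl(\frac{R_j}{R_i}\Bigr)^d\prod_{l\le d,\ l\ne i}\frac{X_j-X_l}{X_i-X_l}.$$
Let $j^*$ be the smallest number greater than $d$ among $j$ and its ancestors. Put $c_0(d,i,j)=(R_j/R_i)^d$ if $i=\pi(j^*)$, and $c_0(d,i,j)=0$ otherwise.

\begin{lm}\label{key}
For $0\le i\le d<j$,
$$|c-c_0|\le Ce^{-\gamma d^{1/4}}+C\,\mathbf 1_{\{d<2i\}}\exp\Bigl(-\gamma(j^*-i)^{1/4}-\frac{\kappa(i)+\kappa(j^*)}2\Bigr).$$
\end{lm}

\begin{proof}
Let $v=v(j-i)=v(j^*-i)$. We compute $\log|c|$ by counting the $l\le d$ in each residue class. The terms with $\Delta$ contribute $O(1)$ by \eqref{disc}, and the levels $k\le v$ cancel. This gives $\log|c|=S_+-S_-+O(1)$, where
$$S_+=\sum_{k>v}r_k(j)A_k,\qquad S_-=\sum_{k>v}r_k(i)B_k,$$
\begin{align*}
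A_k&=d-2^k\#\{l\le d:[l]_k=[j]_k\}=[j]_k-1-[j-d-1]_k,\\
B_k&=d-2^k\#\{l\le d,\ l\ne i:[l]_k=[i]_k\}=[i]_k+[d-i]_k.
\end{align*}
Since $S_+\le Cd$, $S_-\ge0$ and $c_0\le1$, we may assume that $d$ is large. Let $m=\lfloor\log_2d\rfloor$. Note that $B_k=d$ for $k>m$.

At the levels $k>v(j-j^*)$ we have $A_k=d$ for both $j$ and $j^*$. Hence
$$S_+(j)=S_+(j^*)+d\,(H(j)-H(j^*))\le S_+(j^*).$$
Now consider $S_+(j^*)$, and use $A_k\le\min(d,[j^*]_k)$. The summands $2^{1-3k/4}$ of $r_k$ contribute at most $Cd^{1/4}$. The summands $t_k(j^*)$ contribute at most $dh_{j^*}$. A summand $t_k(a)$ with $a\prec j^*$ has $a\le d$. If $k>m$, it is multiplied by $A_k=d-2^k<0$. If $k\le m$, it contributes at most $ah_a\le k$. Altogether,
\begin{equation}\label{Splus}
S_+\le dh_{j^*}+Cd^{1/4}\le C\sqrt d.
\end{equation}

\emph{Case 1: $v>m$ and $v\ge n(i)$.} Then $i\prec j^*$. In fact $i=\pi(j^*)$, since otherwise \eqref{val} would give $v\le m$. For $l\le d$, $l\ne i$, we have $v(l-i)<v$. So $|X_j-X_i|/|X_l-X_i|\le C\exp(-2d^{1/4})$, and the product in the definition of $c$ is $1+O(\exp(-d^{1/4}))$. This proves the estimate.

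\emph{Case 2: $n(i)\le m$ and $v\le m$.} Then $S_-\ge d\sum_{k>m}t_k(i)\ge d^{3/4}$. By \eqref{Splus}, $|c|\le C\exp(-\gamma d^{3/4})$. If $c_0\ne0$, then $\kappa(j^*)=v\le m$, and $c_0\le\rho_{j^*}^d$ obeys the same bound by \eqref{rho}.

\emph{Case 3: $n(i)>\max(m,v)$.} This is the only case left. Here $i$ is large, $c_0=0$ and $S_-\ge dh_i$. So
$$S_+-S_-\le d(h_{j^*}-h_i)+Cd^{1/4}.$$
By \eqref{h}, the right side is at most $-\gamma d^{3/8}$ if $i\le d/2$ or if $j^*-i\ge d^{7/8}$.

It remains to treat $i>d/2$ and $j^*-i<d^{7/8}$. We may replace $j$ by $j^*$. Let $Y(j)=\sum_kr_k(j)[j]_k$. By \eqref{h},
$$\sqrt j+Z(j)\le Y(j)\le\sqrt j+Z(j)+\sum_{a\prec j}ah_a\le\sqrt j+Z(j)+\tfrac12\Lambda(j),$$
and likewise for $i$. The levels $k\le v$ contribute equally to $Y(i)$ and $Y(j)$. Therefore
\begin{align*}
S_+-S_-&=Y(j)-Y(i)-\sum_{k>v}\Bigl(r_k(j)(1+[j-d-1]_k)+r_k(i)[d-i]_k\Bigr)\\
&\le Y(j)-Y(i)-\sigma(j-i)-h_j(j-d)-h_i(d-i).
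\end{align*}
Here we used that $1+[j-d-1]_k+[d-i]_k\ge[j-i]_k$, and that $[j-i]_k=0$ for $k\le v$.

Since $j/i$ is close to $1$, we have $\sqrt j-\sqrt i\le(j-i)/(2\sqrt i)\le\min(h_i,h_j)(j-i)$. So \eqref{Z} gives
$$S_+-S_-\le C\log^3(j-i+2)-(j-i)^{1/4}-\Lambda(i)-\tfrac12\Lambda(j).$$
As $\Lambda\ge\kappa$, this yields the second term in the lemma.
\end{proof}

\section{Main estimates}

Fix an integer $N\ge1$. From now on, causality refers to the set $J=\{j:\kappa(j)\ge N\}$ and to the $\pi(j)$, $\rho_j$ of the previous section. By \eqref{rho}, they meet the requirements of Section 2, and $\min J\ge2^N$. We write $o(1)$ for a quantity that tends to $0$ as $D\to\infty$ with $N$ fixed, uniformly in everything else. We shall use twice that
\begin{equation}\label{sum}
\sum_{i\le d<j}e^{-\gamma(j-i)^{1/4}}\le C,
\end{equation}
where the sum is over $i$ and $d$.

\subsection{Restriction and extension}

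\begin{lm}\label{res}
Let $F=\sum P_d\in H^\infty_E(\Omega_0)$, $\|F\|\le1$.
\begin{enumerate}
\item[(1)] If $j$ has a parent, then the part of degree less than $j$ of $F_j-F_{\pi(j)}(\rho_j\,\cdot)$ has norm at most $C\kappa(j)^{-2}$.
\item[(2)] If $F$ vanishes to order $D$ and $j\notin J$, then the part of degree less than $j/2$ of $F_j$ has norm $o(1)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $a=\pi(j)$ and $\kappa=\kappa(j)$. We add up the norms of $P_d(p_j)-\rho_j^dP_d(p_a)$. For $d\le\kappa$, the Cauchy estimate bounds each of them by
$$C^{d+1}|X_j-X_a|\le C^{\kappa+1}\exp(-2^{\kappa/4}).$$
For $\kappa<d<j$ we have $a\le d$ and $j^*=j$, so the norm is at most $\sum_i|c-c_0|$. By Lemma \ref{key} and \eqref{sum}, these terms add up to at most $C\sum_{d>\kappa}de^{-\gamma d^{1/4}}+Ce^{-\kappa/2}$.

(2) Let $N<D\le d<j/2$. All ancestors of $j$ are less than $N$, so $j^*=j$. Also $j-i>d$ for $i\le d$. Lemma \ref{key} and \eqref{rho} give
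$$|P_d(p_j)|\le\exp(-\tfrac12\,2^{-N/4}d)+Cde^{-\gamma d^{1/4}},$$
which is summable in $d$.
\end{proof}

\begin{lm}\label{ext}
Let $(G_j)$ be a causal $E$-valued family, $\|G_j\|\le1$. Suppose that $G_j\in w^DH^\infty$ for all $j$, and that $G_j\in w^{2j}H^\infty$ for $j\notin J$. Then there is $g\in H^\infty_E(\Omega_0)$ with
$$\sup_j\|g_j-G_j\|\le Ce^{-N/2}+o(1).$$
\end{lm}

\begin{proof}
Denote Taylor coefficients by $\hat G_i(d)$. Let $P_d$ be the homogeneous polynomial of degree $d$ with $P_d(p_i)=\hat G_i(d)$ for all $i\le d$, and let $g=\sum P_d$. Then $g_j-G_j$ contains only powers $w^d$ with $D\le d<j$. By Lemma \ref{norm}, it suffices to add up the norms of these coefficients. We assume $D>N$.

First compare $\hat G_j(d)$ with $\sum_ic_0\hat G_i(d)$. All descendants of $j^*$ belong to $J$, because $j^*>N$. So if $j^*\in J$, the two quantities are equal by causality. If $j^*\notin J$, then $\hat G_j(d)$ is a multiple of $\hat G_{j^*}(d)=0$, while $c_0\le\exp(-\frac12\,2^{-N/4}d)$. These discrepancies add up to $o(1)$.

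It remains to sum $|c-c_0|\,|\hat G_i(d)|$. The first term of Lemma \ref{key} contributes $o(1)$. The second occurs only for $d<2i$, and then $\hat G_i(d)=0$ unless $\kappa(i)\ge N$. By \eqref{sum} it contributes at most $Ce^{-N/2}\sum_{j^*}e^{-\kappa(j^*)/2}$. Here $j^*$ runs over $j$ and its ancestors, so the numbers $\kappa(j^*)$ are distinct and the last sum is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{est}(a)}
Let $N$ be large in terms of $\delta$, and let $D$ be large in terms of $N$. By Lemma \ref{res}(1) and \eqref{corr}, there is a causal family $(\tilde f_j)$ with
$$\|\tilde f_j-f_j\|\le C\sum_{k\ge N}k^{-2}\le C/N.$$
In particular $\delta/2\le|\tilde f_j|\le2$. Theorem \ref{causal} gives a causal family with $\tilde f_j\cdot\tilde g_j=1$ and $\|\tilde g_j\|\le K$. Here $K\ge1$ depends only on $\delta$.

Correct $(\tau_j)$ in the same way, but now let $e_j$, for $j\notin J$, be the part of $\tau_j$ of degree less than $j/2$. By Lemma \ref{res} we get a causal family with $\|\tilde\tau_j-\tau_j\|\le C/N+o(1)$. All $\tilde\tau_j$ lie in $w^DH^\infty$, and $\tilde\tau_j^4\in w^{2j}H^\infty$ for $j\notin J$.

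So Lemma \ref{ext} applies to a constant multiple of $G_j=\tilde\tau_j^4\tilde g_j$. Since $\tilde f_j\cdot G_j=\tilde\tau_j^4$, the resulting function satisfies
$$\|g_j\|\le CK,\qquad\|f_j\cdot g_j-\tau_j^4\|\le CK(N^{-1}+o(1))\qquad\text{for all }j.$$
By Lemma \ref{norm}, the same bounds hold on $\Omega_0$. It remains to choose $N$ and then $D$. \qed

\subsection{Proof of Proposition \ref{est}(b)}
Let $y=z_1/R_0$. If $j$ has no ancestors, then $H(j)-h_j$ does not depend on $j$. Recall that $h_0=2$, $h_j\le1$ for $j\ge1$, and $|\bar\Delta|\le1/5$. Together with \eqref{rho} this gives
$$R_j\le R_0\exp(-\tfrac12\,2^{-v(j)/4}),\qquad j\ge1.$$
Also $X_j\to X_0=0$ as $v(j)\to\infty$. By Lemma \ref{norm}, $\|y\|=1$ and $\|z_2y^m\|\to0$ as $m\to\infty$. So $y$ maps $\Omega_0$ into $\D$, and $p_0$ is the only point of $\overline\Omega_0$ where $y=1$.

For $k\ge n_0$, the number $j=2^k$ has $\pi(j)=0$ and $\kappa(j)=k$. Let $\tau^{(k)}$ be the homogeneous polynomial of degree $j$ that equals $1$ at $p_j$ and $0$ at $p_0,\dots,p_{j-1}$. By Lemma \ref{key}, its values at the later points $p_l$ are bounded. They also tend to $0$ uniformly as $k\to\infty$, except when $j\prec l$; in that case $v(l)=k$. Hence
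$$\|\tau^{(k)}\|\le C,\qquad\|z_2\tau^{(k)}\|\to0.$$
By homogeneity, $\tau^{(k)}\to0$ on compact subsets of $\Omega_0$. It follows that $\tau^{(k)}\to0$ uniformly on $\overline\Omega_0\cap\{|y|\le r\}$ for every $r<1$.

Consider a sequence $w_m\in(0,1)$, $m\ge1$, with $1-w_{m+1}\le(1-w_m)/100$. Let $B=\prod b_m$ be the Blaschke product with these zeros, and let $D_m=\{|b_m|\le1/2\}$. The standard estimates for such products \cite[Chapter VII]{G} show that $|B/b_m|$ on $D_m$, and $|B|$ off $\bigcup D_m$, are bounded below by an absolute constant. Put
$$\Phi=\tfrac12\Bigl(B,\ \sum_{m\ge1}2^{-m}B/b_m\Bigr),\qquad f=\Phi\circ y.$$
Then $|\Phi|\le1$ and $|\Phi(w_m)|\le2^{-m}$. The second entry of $\Phi$ differs from its value at $w_m$ by at most $|b_m|$. So there is an absolute constant $\gamma_0\in(0,1)$ such that $|\Phi|\ge\gamma_02^{-m}$ on $D_m$, and $|\Phi|\ge\gamma_0$ off $\bigcup D_m$.

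We choose $w_m$ and $k_m$ alternately. As $w_m\to1$, the set $\overline\Omega_0\cap y^{-1}(D_m)$ shrinks to $p_0$, where all $\tau^{(k)}$ vanish. So we can choose $w_m$ such that
$$|\tau^{(k_n)}|\le\f(\gamma_02^{-m})\quad\text{on }\Omega_0\cap y^{-1}(D_m),\qquad n<m.$$
Then we choose $k_m\ge m+n_0$ so large that $\rho_{2^{k_m}}>w_m$ and
$$|\tau^{(k_m)}|\le\f(\gamma_02^{-m})\quad\text{on }\Omega_0\cap y^{-1}(D_1\cup\dots\cup D_m).$$
The first requirement can be met because $R_{2^k}\to R_0$. With these choices, $|\tau^{(k_m)}|\le C_\f\,\f(|f|)$ on $\Omega_0$, where $C_\f$ does not depend on $m$.

Suppose that every $\tau$ satisfying \eqref{size} belongs to the ideal generated by the entries of $f$. Apply the closed graph theorem to the Banach space of holomorphic $\tau$ with norm $\sup|\tau|/\f(|f|)$, mapped into $H^\infty_{\C^2}(\Omega_0)/\{g:f\cdot g=0\}$. We find $L<\infty$ such that each equation $f\cdot g=\tau^{(k_m)}$ has a solution with $\|g\|\le L$.

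Let $j=2^{k_m}$. By Lemma \ref{res}(1),
$$g_j(w)=g_0(\rho_jw)+e(w)+w^jG(w),\qquad\|e\|\le CLk_m^{-2},\quad\|G\|\le CL.$$
On the disc with index $0$ the equation reads $\Phi\cdot g_0=0$. On the disc with index $j$ it reads $\Phi(\rho_jw)\cdot g_j(w)=w^j$. Therefore
$$w^j\bigl(1-\Phi(\rho_jw)\cdot G(w)\bigr)=\Phi(\rho_jw)\cdot e(w).$$
By the maximum principle, $|1-\Phi(\rho_jw)\cdot G(w)|\le\|e\|$ on $\D$. At $w=w_m/\rho_j$ this gives $1\le CL(2^{-m}+k_m^{-2})$, which is false for large $m$.

This proves Proposition \ref{est}, and with it Theorem \ref{main}. \qed

\section{Concluding remarks}

Both halves of Theorem \ref{main} come from one feature of $\Omega_0$. When $\kappa(j)$ is large, the first $j$ Taylor coefficients on the $j$-th disc are almost determined by the parent disc. The function $w^j$ is extremely small inside $\D$. Nevertheless, solving $f\cdot g=w^j$ with frozen initial coefficients is as hard as solving $f\cdot G=1$ on the whole disc, and a size condition cannot detect this. When $f$ is bounded below the obstruction disappears, and the task is to keep the losses from accumulating along a chain.

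Several ingredients have known sources. We treat a causal family as a holomorphic martingale, and the corona theorem for such martingales is due to Varopoulos, see \cite{A}. The factor $e^{-A|x|^2}$ plays the role of the exponential weight in Uchiyama's lemma, see \cite{T2}, and the invariant set $\{V\le M_1\}$ resembles the analytic multifunctions of Berndtsson and Ransford \cite{BR}. The function $Q$ is the additional ingredient that preserves all of the first $j$ coefficients. Interpolation at $0,1,2,\dots$ in $\Z_2$ is modeled on Mahler's expansion \cite{M}. Potentials with narrow logarithmic wells go back at least to \cite{S}; Edigarian \cite{E} recently used them to build balanced domains in $\C^2$.

\subsection{Open problems}
Our construction is two-dimensional, gives no explicit value of $C(\delta)$, and produces only a continuous boundary. It does not address the conjecture in \cite{T2} about the disc. We also leave the following questions open.

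Can the corona theorem hold on a bounded domain in $\C^2$ with Lipschitz boundary? By \cite{PWY}, a $C^2$ boundary is impossible.

Is there a bounded domain in $\C^2$ on which \eqref{size} is sufficient for some positive $\f$?

Does Theorem \ref{causal} remain true with $\rho_j=1$ and arbitrary $\pi(j)<j$?

\end{document}
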